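\documentclass[a4paper,oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bB}{\mathbf B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\pb}{p_c^{\mathrm{bond}}}
\newcommand{\one}{\mathbf 1}

\title{Explicit and asymptotically sharp thresholds for lattice neighbor graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the $2dp$-neighbor graph on $\Z^d$, every vertex sends arrows to a uniformly chosen set of neighbors whose size has mean $2dp$ and is as concentrated as possible. Coupier, Henry, Jahnel and K\"oppl showed that its critical parameter satisfies $p_c(2)<1/2$. We prove that $0.4\le p_c(2)<0.48$. We also prove that $p_c(d)$ is strictly smaller than the threshold of Bernoulli bond percolation in every dimension $d\ge2$, and that the difference is asymptotic to $\frac32(2d)^{-3}$. The proofs use a comparison of pivotal probabilities with small explicit constants and, for large $d$, a second-moment estimate for self-avoiding paths. They require no computer assistance.
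\end{abstract}

\maketitle

\section{Introduction}

Does a random graph percolate more easily when its degrees fluctuate less? A natural setting for this question is that of the degenerate random environments of~\cite{HS}, in which the vertices of $\Z^d$ choose their sets of outgoing edges independently. Bernoulli bond percolation corresponds to binomial out-degrees. In the \emph{$k$-neighbor graph}, introduced in~\cite{JKLT} as a lattice version of the continuum model of~\cite{HM}, every out-degree equals $k$.

Coupier, Henry, Jahnel and K\"oppl~\cite{CHJK} extended this model to a real mean degree $2dp$ and proved that its critical parameter satisfies $0.373<p_c(2)<1/2$. Their upper bound comes from planar duality, enhancement and renormalization, and it has no numerical margin. B\"aumler, Jahnel, K\"oppl, Lodewijks, Reeves and T\'obi\'as~\cite{BJ} then obtained the non-strict inequality $p_c(d)\le\pb(d)$ in all dimensions, and hence $2dp_c(d)\to1$. More recently, Liu, Xiang and Zou~\cite{LXZ} showed that two arrows per vertex suffice for percolation in every dimension $d\ge3$. For the related planar model in which two arrows at a vertex always point in opposite directions, Chen~\cite{Chen} proved that a mean degree of $1.99$ bounds the threshold from above.

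We strengthen the main theorem of~\cite{CHJK} in three ways. In the plane we replace $1/2$ by $0.48$. We extend the strict inequality with bond percolation to all dimensions. Finally, we determine the exact asymptotic size of the gap as $d\to\infty$.

Section~\ref{sec:results} contains the definitions, the results and an outline of the method. In Section~\ref{sec:pivotal} we deduce the first two theorems from an inequality between pivotal probabilities, which is proved in Section~\ref{sec:local}. High dimensions are treated in Section~\ref{sec:high}, and two complementary bounds in the Appendix.

\section{Setting, main results and discussion}\label{sec:results}

\subsection{Setting}

Let $d\ge2$, let $o$ be the origin and let $\cN(v)$ be the set of the $2d$ neighbors of $v\in\Z^d$. A law $\bP$ on the subsets of $\cN(o)$ is \emph{exchangeable} if sets of equal size have equal probability. Each vertex $v$ independently samples a set $N(v)\subset\cN(v)$ from the translate of $\bP$, and the directed edge $(v,y)$ is \emph{open} if $y\in N(v)$. We write $\theta(\bP)$ for the probability that an infinite self-avoiding open path starts at $o$. For $J\subset\cN(o)$ with $|J|=j$, put
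\[
h_j=\PP(N(o)\cap J\ne\emptyset),\qquad g_j=1-h_j .
\]

Under the Bernoulli law $\bB_q$, each neighbor is chosen independently with probability $q$. Under the law $\bQ_p$ of the \emph{$2dp$-neighbor graph}, $|N(o)|$ has mean $2dp$ and takes values in $\{\lfloor2dp\rfloor,\lfloor2dp\rfloor+1\}$. If $1\le2dp\le2$, then under $\bQ_p$ two given neighbors are both chosen with probability $r$, where
\begin{equation}\label{eq:hQ}
r=(2dp-1)\Big/\binom{2d}2,\qquad\text{and}\qquad h_j=jp-\binom j2r .
\end{equation}
Let $p_c(d)=\sup\{p\colon\theta(\bQ_p)=0\}$, let $\pb(d)$ be the threshold of bond percolation on $\Z^d$, and let $\mu=\mu(d)$ be the connective constant. We use the following known facts.
\begin{itemize}
\item $\theta(\bQ_p)$ is non-decreasing in $p$, and $p_c(d)\ge1/\mu$ \cite[Lemmas 2.1 and 2.2]{CHJK}.
\item $\theta(\bB_q)$ is the percolation probability of bond percolation with parameter $q$ \cite[Lemma 3.5]{BJ}. For $d=2$ it is positive if and only if $q>1/2$, and in general $1/(2d-1)\le\pb(d)\le1/2$ \cite{Gri}.
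\item With $s=1/(2d)$, the expansions of~\cite{HaSl} give
\begin{equation}\label{eq:known}
1/\mu=s+s^2+2s^3+O(s^4),\qquad \pb(d)=s+s^2+\tfrac72s^3+O(s^4).
\end{equation}
\end{itemize}

\subsection{Results}

Our main result concerns the plane.

\begin{theorem}[Planar upper bound]\label{thm:plane}
We have $p_c(2)<0.48$. In other words, a mean out-degree of $1.92$ is supercritical on $\Z^2$.
\end{theorem}

The notions used in its proof also improve the lower bound $0.373$.

\begin{lemma}[Planar lower bound]\label{lem:lower}
For $d=2$ we have $\theta(\bQ_{0.4})=0$, so that $p_c(2)\ge0.4$.
\end{lemma}

Since $\pb(2)=1/2$, the next theorem extends \cite[Theorem 2.3]{CHJK} to all dimensions.

\begin{theorem}[Strict inequality]\label{thm:strict}
For every $d\ge2$ we have $p_c(d)<\pb(d)$.
\end{theorem}

In high dimensions, the first-moment bound $1/\mu$ is exact to the order at which the two thresholds separate.

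\begin{theorem}[High dimensions]\label{thm:high}
As $d\to\infty$,
\[
p_c(d)=\frac1{2d}+\frac1{(2d)^2}+\frac2{(2d)^3}+o(d^{-3}),
\qquad\text{and hence}\qquad
\pb(d)-p_c(d)\sim\frac{3}{2\,(2d)^3}.
\]
\end{theorem}

Finally, the projection method of~\cite{LXZ} can be run with fewer than two arrows per vertex.

\begin{prop}[Uniform bound]\label{prop:uniform}
For every $d\ge3$ we have $2dp_c(d)\le1.84$. Together with Theorem~\ref{thm:plane}, this gives $\sup_{d\ge2}2dp_c(d)<1.92$.
\end{prop}

\subsection{Discussion}

The idea that less variability helps percolation is put forward in~\cite{CHJK} for low dimensions. Theorems~\ref{thm:strict} and~\ref{thm:high} show that, for the comparison with bond percolation, it holds in every dimension, with a gap of order exactly $d^{-3}$.

We do not determine $p_c(2)$, which the simulations in~\cite{CHJK} place near $0.45$ to $0.46$. Conjecture~1 of~\cite{CHJK} asserts that $p_c(2)$ lies strictly between the thresholds of two non-exchangeable models, estimated there at $0.42$ and $0.48$. That conjecture remains open.

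\subsection{Strategy of proof of Theorem~\ref{thm:plane}}

We deform a supercritical Bernoulli law into $\bQ_p$. Along the way $h_1$ decreases while $h_2,h_3,\dots$ increase. The loss is felt at pivotal vertices with a single neighbor connected to the boundary of a large box, and the gain at pivotal vertices with several such neighbors. As in the enhancement method of~\cite{AG}, we compare the two kinds by local modifications.

The constants stay small because we never close an edge that is in use, and we resample at most two corners of one unit square. Such a modification may create a place where two routes \emph{merge} instead of a place where they \emph{fork}. Only forks are directly related to the gain, but there are never more merges than forks.

\section{Comparison of pivotal probabilities}\label{sec:pivotal}

\subsection{Russo's formula}

Fix $\Lambda=\{-n,\dots,n\}^d$ and set $N(v)=\emptyset$ for $v\notin\Lambda$. An \emph{exit path} is an open path, possibly of length zero, that ends outside $\Lambda$. Let $\Theta$ be the probability that an exit path starts at $o$. It decreases to $\theta(\bP)$ as $n\to\infty$. For a set $S$ of vertices and a vertex $v$, define
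\begin{align*}
T_S&=\{y\colon\text{some exit path from $y$ avoids $S$}\},& A_v&=T_v\cap\cN(v),\\
C_v&=\{y\colon\text{$y$ is reached from $o$ without using an edge out of $v$}\},& \cP_v&=\{v\in C_v\subset\Lambda\}.
\end{align*}
We omit braces in subscripts. The sets $C_v$ and $A_v$ do not depend on $N(v)$, and on $\cP_v$ the sets $C_v$ and $T_v$ are disjoint. Put
\[
\Pi_j=\sum_{v\in\Lambda\setminus\{o\}}\PP(\cP_v,\ |A_v|=j),\qquad 1\le j\le2d-1 .
\]
If $v\ne o$ and $\cP_v$ holds, then $v$ has a neighbor in $C_v$, so that $|A_v|\le2d-1$.

The following lemma is a differential form of the one-vertex replacement argument of~\cite{BJ}. Comparisons through the quantities $g_j$ also appear in~\cite{Kuu}.

\begin{lemma}\label{lem:russo}
Let $(\bP_t)_{t\in[0,1]}$ be a continuously differentiable family of exchangeable laws with $h_1>0$. Suppose that, for some constant $K$ and all $t$ and $n$,
\begin{equation}\label{eq:crit}
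\sum_{j=1}^{2d-1}h_j'\,\Pi_j\ge-K\Theta .
\end{equation}
Then $\theta(\bP_0)>0$ implies $\theta(\bP_1)>0$.
\end{lemma}

\begin{proof}
On $\cP_v$, an exit path from $o$ exists if and only if $N(v)\cap A_v\ne\emptyset$. Off $\cP_v$, its existence does not depend on $N(v)$. As $\Theta$ is multilinear in the laws at the vertices, we get $\Theta'=\sum_{v\in\Lambda}\sum_jh_j'\,\PP(\cP_v,|A_v|=j)$. The term $v=o$ is bounded in absolute value by a constant times $\Theta$, because
\begin{equation}\label{eq:origin}
\PP(A_o\ne\emptyset)\le\Theta/h_1 .
\end{equation}
Thus $\Theta'\ge-K'\Theta$ with $K'$ independent of $n$. Integrate and let $n\to\infty$.
\end{proof}

Put $m_j=h_j-h_{j-1}$ and $f_j=h_j-jm_j$. For $|J|=j$, the number $m_j$ is the probability that $N(o)\cap J$ is a given singleton, and $f_j=\PP(|N(o)\cap J|\ge2)$. For $\kappa\ge1$, call a law \emph{$\kappa$-tolerant} if $g_j\le\kappa m_j$ for $1\le j\le2d$. This implies $h_1\ge1/(1+\kappa)$. Our key estimate is the following.

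\begin{prop}\label{prop:key}
There is a constant $K=K(d,\kappa)$, non-decreasing in $\kappa$, such that every $\kappa$-tolerant exchangeable law satisfies, for all $n$,
\begin{equation}\label{eq:keyd}
\Pi_1\le K(\Pi_2+\dots+\Pi_{2d-1}+\Theta).
\end{equation}
If $d=2$, then moreover
\begin{equation}\label{eq:key2}
2h_1\Pi_1\le L_2\Pi_2+L_3\Pi_3+K\Theta,\qquad L_j=\lambda_j+(1+3\kappa)f_j-(j-1)m_j,
\end{equation}
where
\begin{align*}
\lambda_2=\max\{&2\kappa h_1+2(1+\kappa)m_2,\ \ \kappa(2+\kappa)h_1+2m_2\},\\
\lambda_3=\max\{&\kappa h_1+(1+\kappa)m_2+(4+3\kappa)m_3,\\
&\kappa(1+\kappa)h_1+m_2+(3+2\kappa)m_3,\ \ \kappa(2+\kappa)h_1+2m_2+4m_3\}.
\end{align*}
\end{prop}

We prove it in Section~\ref{sec:local}, after deriving two of our theorems from it.

\subsection{Proof of Theorem~\ref{thm:plane}}

Let $\sigma$ be the signed measure on the subsets of $\cN(o)$ that gives mass $1$ to each pair, $-3$ to each triple and $6$ to $\cN(o)$. It has total mass zero, and its contributions to $g_1,g_2,g_3,g_4$ are $0,1,0,0$. For $q$ near $1/2$ and $p$ near $0.48$, consider
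\[
\bP_t=(1-t)\bB_q+t\bQ_p+\frac{t(1-t)}{1500}\,\sigma .
\]
This is a probability measure, since $q^3(1-q)>1/500$.

First take $q=1/2$ and $p=0.48$, and write $y=t/50\in[0,0.02]$. By~\eqref{eq:hQ},
\[
h_1=\tfrac12-y,\qquad h_2=\tfrac34+\tfrac{14}5y+\tfrac53y^2,\qquad h_3=\tfrac78+\tfrac{21}4y,\qquad h_4=\tfrac{15}{16}+\tfrac{25}8y .
\]
These formulas give $g_{j+1}\le g_j/2$ for $j=1,2,3$. Hence $\bP_t$ is $\kappa$-tolerant with
\[
\kappa=(1-h_1)/h_1\le1+\tfrac{25}6y\le\tfrac{13}{12}.
\]
We have $f_2=2h_1-h_2\le\frac14-\frac{24}5y$, so that $\kappa f_2\le\frac14-3y$. Substituting $m_2=h_1-f_2$ and $(1+\kappa)h_1=1$ yields
\[
L_2=\max\{4-3h_1+\kappa f_2,\ 1+\kappa+3\kappa f_2\}\le2.75 .
\]
Next, $\kappa h_1\le0.52$, $m_2\le1/3$, $m_3\le0.174$ and $f_3=3h_2-2h_3\le1/2$. After subtracting $2m_3$, the three terms defining $\lambda_3$ are therefore at most $2.2$, $2$ and $2.7$. Thus $L_3\le2.7+2.125<5$. On the other hand,
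\[
2h_1\frac{h_2'}{|h_1'|}=(1-2y)\Big(\frac{14}5+\frac{10}3y\Big)\ge2.752,\qquad
2h_1\frac{h_3'}{|h_1'|}=\frac{21}4(1-2y)\ge5.04 .
\]
Consequently, for all $t\in[0,1]$,
\begin{equation}\label{eq:slope}
2h_1h_j'>|h_1'|\,L_j\qquad(j=2,3).
\end{equation}

All the $m_j$ are bounded away from zero along this path. By continuity and compactness, \eqref{eq:slope} persists for some $q>1/2$ and $p<0.48$, with a slightly larger $\kappa$. Together with~\eqref{eq:key2}, it implies~\eqref{eq:crit}. Since $\theta(\bB_q)>0$, Lemma~\ref{lem:russo} gives $\theta(\bQ_p)>0$. \qed

\subsection{Proof of Theorem~\ref{thm:strict}}

Write $q_c=\pb(d)$. We start with the strict form of a convexity observation from~\cite{BJ}. Fix $2\le j\le2d-1$, and let $\phi$ be the piecewise linear interpolation of $k\mapsto\binom{2d-k}j/\binom{2d}j$ on $[0,2d]$. This function is convex and not affine. For any exchangeable law, $g_j=\EE\,\phi(|N(o)|)$. Under $\bQ_{q_c}$ this equals $\phi(2dq_c)$. Under $\bB_{q_c}$ it is strictly larger, by Jensen's inequality, because the binomial law has full support.

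Now let $\bP_t=(1-t)\bB_q+t\bQ_p$ with $1/(2d)<p<q_c<q$. Under both $\bB_q$ and $\bQ_p$, given that $N(o)$ avoids a set $J$, each neighbor outside $J$ is chosen with probability at least $1/(2d)$. For $\bQ_p$ this holds because $N(o)$ is never empty. Both laws, and hence their mixtures, are therefore $2d$-tolerant.

As $p,q\to q_c$, the derivative $h_1'=p-q$ tends to zero, while $h_2',\dots,h_{2d-1}'$ have positive limits. So~\eqref{eq:keyd} implies~\eqref{eq:crit} once $p$ and $q$ are close enough to $q_c$. Lemma~\ref{lem:russo} then gives $\theta(\bQ_p)>0$. \qed

\section{Local modifications}\label{sec:local}

This section proves Proposition~\ref{prop:key}. Two elementary observations are used throughout.
\begin{enumerate}
\item[(O1)] An open edge that enters $T_S$ from its complement starts in $S$. If $z\ne u$ and $z\notin T_u$, then $T_u=T_{u,z}$ and $N(z)\cap T_u=\emptyset$.
\item[(O2)] If $z\notin C_u$, then changing $N(z)$ changes neither $C_u$ nor the occurrence of $\cP_u$.
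\end{enumerate}

\subsection{Bridges, forks and merges}

A \emph{cut vertex} is a vertex that lies on every exit path from $o$, provided such a path exists. A vertex $v\in\Lambda$ is a cut vertex exactly when $\cP_v$ holds and $N(v)\cap A_v\ne\emptyset$. We then call $v$ a \emph{fork} if $|N(v)\cap A_v|\ge2$, and we call the edge $(v,a)$ a \emph{bridge} if $N(v)\cap A_v=\{a\}$. Put $I_v=\{y\in C_v\colon v\in N(y)\}$. A cut vertex $v$, inside or outside $\Lambda$, is a \emph{merge} if $|I_v|\ge2$.

\begin{lemma}\label{lem:merge}
An edge $(u,a)$ is a bridge if and only if $a$ is a cut vertex and $I_a=\{u\}$. Moreover, the number of merges is at most the number of forks.
\end{lemma}

\begin{proof}
If $(u,a)$ is a bridge, then by (O1) it is the only open edge entering $T_u$, and $o\notin T_u$. Hence $a$ is a cut vertex, $C_a\cap T_u=\{a\}$ and $I_a=\{u\}$.

Conversely, let $a$ be a cut vertex with $I_a=\{u\}$. Every self-avoiding exit path from $o$ uses $(u,a)$, so $u$ is a cut vertex. For each $a'\in N(u)\cap A_u$, a path in $C_u$ and a path in $T_u$ combine into a self-avoiding exit path from $o$ through $(u,a')$. Thus $a'=a$.

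It follows that each cut vertex is exactly one of the following: the origin, the head of a unique bridge, or a merge. On the other hand, each cut vertex in $\Lambda$ is a fork or the tail of a unique bridge, and at most one cut vertex lies outside $\Lambda$. Comparing the two counts finishes the proof.
\end{proof}

In particular,
\begin{equation}\label{eq:merges}
\EE[\#\text{merges}]\le\sum_{j=2}^{2d-1}f_j\Pi_j+\Theta .
\end{equation}

We also need an order on $A_z$, for $z\in\Lambda$. For $y\in A_z$, let $D_y=A_z\setminus T_{z,y}$ and write $y'\preceq y$ if $y'\in D_y$. This means that every exit path from $y'$ avoiding $z$ visits $y$. The relation does not depend on $N(z)$. It is reflexive and transitive, and self-avoiding paths show that it is antisymmetric.

Two elements above a common element are comparable. Indeed, suppose that $y\preceq y_1$ and $y\preceq y_2$, and that some exit path from $y$ avoiding $z$ reaches $y_1$ before $y_2$. Its initial part can be continued by any exit path from $y_1$ avoiding $z$, so $y_1\preceq y_2$.

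\subsection{Resampling the corners of a square}

Let the event $F$ and the vertex set $T$ be determined by the sets $N(v)$ with $v\ne z$, and let $y\in\cN(z)$. Tolerance gives
\begin{align}
\PP(F,\ N(z)\cap T=\emptyset)&\le\kappa\,\PP(F,\ N(z)\cap T=\{y\})&&\text{if $y\in T$ on $F$},\label{eq:R1}\\
\PP(F,\ N(z)\cap T=\emptyset)&\le(1+\kappa)\,\PP(F,\ N(z)\cap T=\emptyset,\ y\in N(z))&&\text{if $y\notin T$ on $F$}.\label{eq:R2}
\end{align}

A \emph{flag} is a list $(u,a,x,w)$ of the corners of a unit square in cyclic order, with $u\in\Lambda\setminus\{o\}$. It is \emph{active} if $(u,a)$ is a bridge and, in addition, $A_u=\{a\}$ or $w\in C_u$.

Suppose that $\cP_u$ holds and $|A_u|=j$. If $j=1$, a bridge out of $u$ belongs to $2d-2$ active flags. If $j\ge2$, fix $w\in I_u$. At least $j-1$ elements $a\in A_u$ have $a-u$ perpendicular to $w-u$, and each of them gives an active flag with conditional probability $m_j$. Therefore
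\begin{equation}\label{eq:flags}
\EE[\#\text{active flags}]\ge(2d-2)h_1\Pi_1+\sum_{j=2}^{2d-1}(j-1)m_j\Pi_j .
\end{equation}

For an upper bound we divide the active flags into seven types. We bound the probability of each type by a multiple of the probability of a \emph{target event}, and we count how many flags can have their target event occur at the same vertex. To \emph{empty} $z$ means to set $N(z)=\emptyset$. Every vertex resampled below lies outside $T_u$, and hence in $\Lambda$.

\medskip\noindent
\textbf{Type 1: $w,x\notin C_u$ and $x\in T_u$.}
Here $A_u=\{a\}$, and the condition $a\in N(u)$ contributes an independent factor $h_1$. Let $T=T_{u,w}$ and
\[
F=\cP_u\cap\{w\notin C_u,\ T\cap\cN(u)=\{a\},\ x\in T\}.
\]
By (O2), $F$ does not depend on $N(w)$. By (O1) and~\eqref{eq:R1}, this type has probability at most $\kappa h_1$ times that of the target event $F\cap\{N(w)\cap T=\{x\}\}$. On the target event, $a,w\in A_u$ and $D_w=A_u\setminus\{a\}$. For given $u$, the flag is thus determined by an element $y\in A_u$ with $|D_y|=|A_u|-1$.

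\medskip\noindent
\textbf{Type 2: $w,x\notin C_u$ and $x\notin T_u$.}
Again $A_u=\{a\}$. Let $T=T_{u,w,x}$ and $F=\cP_u\cap\{w,x\notin C_u,\ T\cap\cN(u)=\{a\}\}$. Apply~\eqref{eq:R1} at $x$ and~\eqref{eq:R2} at $w$. This gives the factor $\kappa(1+\kappa)h_1$ and the target event
\[
F\cap\{N(x)\cap T=\{a\},\ N(w)\cap T=\emptyset,\ x\in N(w)\}.
\]
On this event $w\in A_u\setminus\{a\}$, and every exit path from $A_u\setminus\{a\}$ that avoids $u$ uses the edge $(x,a)$. So $a$ is the greatest element of $A_u$. Also $x$ is unique, because a self-avoiding path enters $a$ only once. For given $u$, at most one such target event occurs.

\medskip\noindent
\textbf{Type 3: $x\in C_u$ is not a cut vertex.}
Let $T=T_{u,x}$, and let $F$ be the event that, after emptying $x$, the edge $(u,a)$ is a bridge and $x\in C_u$. This type implies $F$ and $N(x)\cap T=\emptyset$. By~\eqref{eq:R1} we get the factor $\kappa$ and the target event $F\cap\{N(x)\cap T=\{a\}\}$. On it, $o\notin T$, and the only open edges entering $T$ are $(u,a)$ and $(x,a)$. Both $u$ and $x$ are reached from $o$ without entering $T$. Hence $a$ is a merge with $I_a=\{u,x\}$. A given merge $a$ arises from at most two flags, and only if $I_a$ consists of two neighbors in perpendicular directions.

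\medskip\noindent
\textbf{Type 4: $x\notin C_u$, and $w\in C_u$ is not a cut vertex.}
Let $T=T_{u,w}$, and let $F$ be the event that, after emptying $w$, the edge $(u,a)$ is a bridge and $w\in C_u$. This type implies $F$ and $N(w)\cap T=\emptyset$. By~\eqref{eq:R2} we get the factor $1+\kappa$ and the target event $F\cap\{N(w)\cap T=\emptyset,\ u\in N(w)\}$. On it, $T_u=T$, the edge $(u,a)$ is a bridge, and $w\in I_u$. Since $u\ne o$ is also reached when $w$ is emptied, $u$ is a merge. A given merge $u$ arises from at most one flag for each $w\in I_u$ with $w-u$ perpendicular to the bridge out of $u$.

\medskip\noindent
\textbf{Type 5: $x\in C_u$ is a cut vertex.}
No resampling is needed. As $C_u$ and $T_u$ are disjoint, we have $a\in A_x$ and $a\notin N(x)$. The vertex $x$ is reached from $o$ by a path avoiding $a$, whereas every exit path from $o$ visits $a$. Therefore $\cP_x$ holds and, for the order on $A_x$,
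\[
\emptyset\ne N(x)\cap A_x\subset D_a\setminus\{a\}.
\]
The pair $(x,a)$ determines the flag, since $I_a=\{u\}$.

\medskip\noindent
\textbf{Type 6: $w\in C_u$ is a cut vertex and $x\in T_u$.}
Again no resampling is needed. We have $u\in A_w$. The vertex $w$ is reached from $o$ by a path avoiding the cut vertex $u$. Therefore $\cP_w$ holds and, for the order on $A_w$,
\begin{equation}\label{eq:six}
\emptyset\ne N(w)\cap A_w\subset D_u .
\end{equation}
Moreover $x\in A_w\setminus D_u$, so $D_u\ne A_w$. The pair $(w,u)$ determines the flag, since only one bridge starts at $u$.

\medskip\noindent
\textbf{Type 7: $w\in C_u$ is a cut vertex and $x\notin C_u\cup T_u$.}
Let $T=T_{u,x}$. Let $F$ be the event that, after emptying $x$, the edge $(u,a)$ is a bridge, $w\in C_u$ is a cut vertex and $x\notin C_u$. This type implies $F$ and $N(x)\cap T=\emptyset$. By~\eqref{eq:R1} we get the factor $\kappa$ and the target event $F\cap\{N(x)\cap T=\{a\}\}$.

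On the target event, $C_u$ is the same as when $x$ is emptied. So $u$ is a cut vertex, and every open path from $o$ to $u$ visits $w$. Hence $w$ is a cut vertex, and~\eqref{eq:six} holds as before. Both $u$ and $x$ have an open edge to $a\in T$, and $T$ is disjoint from $C_u$. Thus $u$ and $x$ are incomparable elements of $A_w$.

The pair $(w,u)$ again determines the flag. Indeed, suppose that the target event of $(u,a',x',w)$ also occurs, with $a'\ne a$. Then $a'\in N(u)$, so $a'\notin T$. An exit path from $a'$ avoiding $u$ and $x'$ must enter $T$ through $(x,a)$. This gives $a\in N(u)\cap T_{u,x'}=\{a'\}$, a contradiction.

\subsection{Proof of Proposition~\ref{prop:key}}

Types 3 and 4 together contribute at most $M\,\EE[\#\text{merges}]$ to the expected number of active flags, with $M=2\kappa+2d(1+\kappa)$. For $d=2$ we may take $M=1+3\kappa$. Indeed, if $I_v$ is a perpendicular pair, then at most one of its elements counts for Type~4, and the total is at most $2\kappa+(1+\kappa)$. Otherwise Type~3 does not count, and the total is at most $2(1+\kappa)\le1+3\kappa$.

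Each of the other types is attached to a vertex $z$ for which $\cP_z$ holds and $|A_z|\ge2$. This vertex is $u$ for Types 1 and 2, $x$ for Type~5, and $w$ for Types 6 and 7. Condition on all sets other than $N(z)$, and let $A=A_z$ and $j=|A|$. For $D\subset A$, the event $\emptyset\ne N(z)\cap A\subset D$ has probability $h_j-h_{j-|D|}$. So the five types contribute at most $\sum_{z\in\Lambda}\EE[\one_{\cP_z}\one_{|A_z|\ge2}\,\lambda(A_z)]$, where
\begin{align*}
\lambda(A)={}&\kappa h_1\,\#\{y\colon|D_y|=j-1\}+\kappa(1+\kappa)h_1\one\{A\text{ has a greatest element}\}
+\sum_{y\in A}\big(h_j-h_{j+1-|D_y|}\big)\\
&+\sum_{y\in A}\big(\one\{D_y\ne A\}+\kappa\one\{y\text{ is incomparable to some element}\}\big)\big(h_j-h_{j-|D_y|}\big).
\end{align*}
This quantity is bounded in terms of $d$ and $\kappa$. By~\eqref{eq:origin}, the term $z=o$ is at most a constant times $\Theta$. Comparing with~\eqref{eq:flags} and using~\eqref{eq:merges} proves~\eqref{eq:keyd}.

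For $d=2$ it remains to list the orders on two or three elements in which any two elements above a common element are comparable. They are identified by the sizes of the sets $D_y$:
\[
\begin{array}{c|l}
(|D_y|)_{y\in A}&\lambda(A)\\ \hline
(1,1)&2\kappa h_1+2(1+\kappa)m_2\\
(1,2)&\kappa(2+\kappa)h_1+2m_2\\
(1,1,1)&3(1+\kappa)m_3\\
(1,1,2)&\kappa h_1+(1+\kappa)m_2+(4+3\kappa)m_3\\
(1,1,3)&\kappa(1+\kappa)h_1+m_2+(3+2\kappa)m_3\\
(1,2,3)&\kappa(2+\kappa)h_1+2m_2+4m_3
\end{array}
\]
The third value is at most the fourth. Hence $\lambda(A)\le\lambda_{|A|}$, and~\eqref{eq:key2} follows. \qed

\section{Proof of Theorem~\ref{thm:high}}\label{sec:high}

By~\eqref{eq:known} and the bound $p_c(d)\ge1/\mu$, it suffices to show that, for each fixed $\eta>0$ and all large $d$,
\[
\theta(\bQ_p)>0\qquad\text{for}\qquad p=\big(1+\eta(2d)^{-2}\big)/\mu .
\]
We use the second-moment method for paths, applied to oriented paths in~\cite{CD} and~\cite{JKLT}. To reach the required precision, we need a family of paths with almost the full growth rate $\mu$. The degree constraint then helps, because two open paths can separate only at a vertex with two arrows.

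Throughout, $d$ is large and implicit constants may depend on $\eta$. By~\eqref{eq:known} and~\eqref{eq:hQ}, we have $p(2d-1)=1+O(d^{-2})$ and $r/p^2=O(1/d)$. Put
\[
\ell=\lceil150\eta^{-1}d^2\log d\rceil,\qquad\text{so that}\qquad(p\mu)^\ell\ge d^{30}.
\]
Let $\nu_m$ be the number of non-backtracking $m$-step walks from $o$. There is an integer $b=b(\eta)\ge1$ with
\begin{equation}\label{eq:b}
\sum_{m=0}^{2\ell}p^m\nu_m\le d^b,\qquad\text{and in particular}\qquad\nu_\ell\le d^b\mu^\ell .
\end{equation}
Set $B=5b+21$ and $R=2B+1$.

An $m$-step walk from $x$ to $y$ consists of $\|x-y\|_1$ prescribed steps and of pairs of opposite steps. So the number of such walks is at most
\begin{equation}\label{eq:walks}
m!\,d^{(m-\|x-y\|_1)/2}.
\end{equation}
Apply this to the last $R$ steps of a segment of a uniform non-backtracking walk. Its increment over any $m\ge R$ consecutive steps then satisfies
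\begin{equation}\label{eq:spread}
\sup_z\PP(\text{increment}=z)\le R!\,d^{-R/2}\le d^{-B}.
\end{equation}

\subsection{Blocks}

The \emph{height} of a vertex is its first coordinate. A \emph{block of height $H$} is a self-avoiding walk $\beta=(\beta_0,\dots,\beta_\ell)$ from $o$ such that
\begin{enumerate}
\item[(B1)] $\beta_\ell$ has height $H$, and all other vertices have height in $[0,H)$;
\item[(B2)] $\|\beta_i-\beta_j\|_1\ge4$ whenever $|i-j|\ge R$;
\item[(B3)] at most $\ell/\sqrt d$ of its steps are opposite to one of the $R$ preceding steps.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
For some $H\ge1$, the set $\cB$ of blocks of height $H$ satisfies $|\cB|\ge d^{-14}\mu^\ell$.
\end{lemma}

\begin{proof}
We cut walks at their extreme heights, an idea that goes back to~\cite{HW}. By submultiplicativity and reflection, at least $\mu^{\ell-3}/2$ self-avoiding walks $\omega$ with $\ell-3$ steps have minimal height at a time $i$ and maximal height at a time $j\ge i$. Concatenate translates of
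\[
\omega[0,i]\text{ reversed},\quad\text{one step},\quad\omega[i,j],\quad\text{one step},\quad\omega[j,\ell-3]\text{ reversed},\quad\text{the step }e_1 .
\]
Choose each of the two joining steps along a coordinate, other than the first, that no other step within $R$ positions uses.

Let $\Delta$ be the height range of $\omega$. The first piece stays in $[0,\Delta]$. The second climbs by $\Delta$ between its extreme heights. The third has height range at most $\Delta$ and ends at its maximal height. Hence (B1) holds for some $H\le\ell$.

No segment of at most $R$ steps is closed, because such a segment lies within one piece or contains one of the three added steps. The construction is at most $\ell^2$-to-one. We thus obtain at least $\mu^{\ell-3}/(2\ell^2)\ge d^{-10}\mu^\ell$ non-backtracking walks, each of which is self-avoiding if it satisfies (B2).

By~\eqref{eq:spread}, a uniform non-backtracking walk violates (B2) with probability at most $\ell^2(2d+1)^3d^{-B}$. It violates (B3) with probability at most $\binom\ell k(R/d)^k\le e^{-d}$, where $k=\lceil\ell/\sqrt d\rceil$. By~\eqref{eq:b}, we discard at most $d^{b+9-B}\mu^\ell\le d^{-12}\mu^\ell$ walks. Finally, there are at most $\ell\le d^3$ values of $H$.
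\end{proof}

Fix this $H$ and put $W=|\cB|p^\ell\ge d^{16}$. Let $U_k$ be the largest point mass of the total displacement of $k$ independent uniform elements of $\cB$.

\begin{lemma}\label{lem:U}
We have $\sum_{k\ge1}U_k\le d^{-2b}$.
\end{lemma}

\begin{proof}
By~\eqref{eq:b} and~\eqref{eq:spread}, $U_k\le U_1\le d^{-B}\nu_\ell/|\cB|\le d^{-4b-7}$. The set $\cB$ is invariant under signed permutations of the coordinates $2,\dots,d$. Since $U_1\le1/2$, each of these coordinates of the displacement of a block is non-zero with probability at least $1/(2d)$. Given the absolute values, the signs are independent and uniform.

By~\cite{Erd}, a sum of $Z$ non-zero numbers with independent uniform signs takes any given value with probability at most $\binom Z{\lfloor Z/2\rfloor}2^{-Z}\le(1+Z)^{-1/2}$. Apply this to the coordinates $2,3,4,5$ and use H\"older's inequality. With $Z$ binomial with parameters $k$ and $1/(2d)$, we get
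\[
U_k\le\EE(1+Z)^{-2}\le2\,\EE\frac1{(Z+1)(Z+2)}\le\frac{8d^2}{k^2}.
\]
Summing the smaller of the two bounds gives $O(d^{-2b-5/2})$.
\end{proof}

\subsection{The second moment}

Let $\Gamma_n$ be the set of concatenations of $n$ elements of $\cB$. These walks are self-avoiding by (B1). The number $X_n$ of open ones therefore has mean $W^n$.

Fix $\gamma\in\Gamma_n$. Give a directed edge the \emph{weight} $1$ if it is a step of $\gamma$, the weight $r/p\le p$ if it is another edge out of a non-final vertex of $\gamma$, and the weight $p$ otherwise. The weight of a walk is the product of the weights of its steps. For $\gamma'\in\Gamma_n$ it equals $\PP(\gamma'\text{ open}\mid\gamma\text{ open})$.

Let $V_k$ be the vertex set of the $k$-th block of $\gamma$, without its last vertex. It consists of the vertices of $\gamma$ with height in $[(k-1)H,kH)$.

\begin{lemma}\label{lem:inner}
For $x,y\in V_k$, the self-avoiding walks from $x$ to $y$ with at most $\ell$ steps and with heights in $[(k-1)H,kH)$ have total weight at most $2$.
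\end{lemma}

\begin{proof}
Write $V_k=\{\beta_0,\dots,\beta_{\ell-1}\}$. Call a step $(\beta_i,\beta_{i+1})$ \emph{forward} and a step $(\beta_{i+1},\beta_i)$ \emph{backward}. A \emph{detour} starts in $V_k$ with a step of neither kind, runs until the next visit to $V_k$, and includes all backward steps that immediately follow.

In a self-avoiding walk, no backward step follows a forward step. The walk is therefore determined by its initial run of backward steps and by its set of detours, which have distinct starting points. So the total weight is at most
\[
(1-r/p)^{-1}\prod_{i}(1+\rho_i),
\]
where $\rho_i$ is the total weight of the possible detours from $\beta_i$. We have
\[
\sum_i\rho_i\le\frac{r/p^2}{1-r/p}\sum_{i\ne j}\sum_{m=1}^{\ell}p^mN_m(i,j).
\]
Here $N_m(i,j)$ counts the non-backtracking $m$-step walks from $\beta_i$ to $\beta_j$, and the terms with $m=|i-j|=1$ are omitted. We split the double sum into four parts.
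\begin{itemize}
\item The terms with $m\ge R$ contribute at most $\ell^2d^{b-B}$, by~\eqref{eq:b} and~\eqref{eq:spread}.
\item If $m<R\le|i-j|$, each term is $O(d^{-4})$ by (B2) and~\eqref{eq:walks}. The total is $O(\log^2d)$.
\item If $2\le m<R$ and $|i-j|<R$, each term is $O(d^{-2})$, because $m+\|\beta_i-\beta_j\|_1$ is even and at least $3$. The total is $O(\log d)$.
\item If $m=1$ and $2\le|i-j|<R$, a non-zero term forces two opposite steps between times $i$ and $j$. By (B3), the total is $O(p\ell/\sqrt d)=O(\sqrt d\log d)$.
\end{itemize}
Since $r/p^2=O(1/d)$, we conclude that $\sum_i\rho_i=o(1)$.
\end{proof}

We now sum the weights of all $\gamma'\in\Gamma_n$. Let $1=k_1<\dots<k_t$ be the indices $k$ for which $\gamma'$ visits $V_k$. Let $x_i$ and $y_i$ be the first and last vertices of $V_{k_i}$ that it visits. Given the indices, there are at most $\ell^{2t}$ choices for these vertices. We cut $\gamma'$ at them and bound the total weight of each piece separately.
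\begin{itemize}
\item The piece from $x_i$ to $y_i$ contributes at most $2$, by Lemma~\ref{lem:inner}.
\item If $k_{i+1}=k_i+1$, the piece from $y_i$ to $x_{i+1}$ is either a single step of $\gamma$, or has at most $2\ell$ steps, each of weight at most $p$. By \eqref{eq:b}, \eqref{eq:walks} and~\eqref{eq:spread}, it contributes at most $1+o(1)\le2$.
\item If $k_{i+1}=k_i+1+k$ with $k\ge1$, this piece consists of $k$ whole blocks and two end segments with at most $\ell$ steps each. All its steps have weight at most $p$. The end segments determine the total displacement of the blocks, so the piece contributes at most $d^{2b}W^kU_k$.
\item The piece after $y_t$ contributes at most $(1+d^b)W^{n-k_t}$.
\end{itemize}
Using Lemma~\ref{lem:U} and $W\ge d^{16}$, we obtain
\[
\EE[X_n\mid\gamma\text{ open}]\le(1+d^b)W^n\sum_{t\ge1}\Big(\frac{2\ell^2}W\Big)^t\Big(2+d^{2b}\sum_{k\ge1}U_k\Big)^{t-1}\le(1+d^b)W^n .
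\]
Thus $\EE X_n^2\le(1+d^b)(\EE X_n)^2$. By the Cauchy--Schwarz inequality, $\PP(X_n>0)\ge1/(1+d^b)$ for all $n$. Hence $\theta(\bQ_p)>0$. \qed

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
Let $d=2$ and $\bP_t=(1-t)\bQ_{0.4}+t\bB_{1/2}$. The vector $(h_1,h_2,h_3)$ moves linearly from $(0.4,0.7,0.9)$ to $(0.5,0.75,0.875)$. Throughout, $f_3\ge0.3$ and $2m_2\le0.6$.

A cut vertex $v\in\Lambda\setminus\{o\}$ with $|A_v|=3$ has $|I_v|=1$, so it is the head of a bridge by Lemma~\ref{lem:merge}. Taking expectations gives
\[
h_3\Pi_3\le h_1\Pi_1+2m_2\Pi_2+3m_3\Pi_3+\Theta .
\]
Hence $0.3\,\Pi_3\le0.5\,\Pi_1+0.6\,\Pi_2+\Theta$, and
\[
\sum_jh_j'\Pi_j=0.1\,\Pi_1+0.05\,\Pi_2-0.025\,\Pi_3\ge-\Theta/12 .
\]
Since $\theta(\bB_{1/2})=0$, Lemma~\ref{lem:russo} forces $\theta(\bQ_{0.4})=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:uniform}]
We follow the scheme of~\cite{LXZ}, with a different one-step estimate. For $0\le z\le y\le x<1$, put
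\[
G(x,y,z)=z+2(y-z)\tau+(x-2y+z)\tau^2,\qquad\tau=\frac y{1-x+y}.
\]
By \cite[Lemmas 2.1--2.3]{LXZ}, $G$ is non-decreasing in each variable. Moreover, for every exchangeable law $\bP$ in dimension $d\ge3$ with $0<g_1<1$, there is an exchangeable law $\widehat\bP$ in dimension $d-1$ with
\[
\theta(\bP)\ge\theta(\widehat\bP),\qquad\widehat g_j=G(g_j,g_{j+1},g_{j+2})\quad(1\le j\le2d-2).
\]

Let $\varepsilon=0.84$, and let $g_j^{(d)}$ refer to $\bQ_p$ in dimension $d$ with $2dp=1+\varepsilon$. We claim that
\begin{equation}\label{eq:step}
G\big(g_j^{(d)},g_{j+1}^{(d)},g_{j+2}^{(d)}\big)\le g_j^{(d-1)}\qquad(d\ge4,\ 1\le j\le2d-4).
\end{equation}
The law in dimension $d-1$ is obtained from that in dimension $d$ by replacing each arrow $\pm e_d$ with a uniformly chosen unused direction among the other $2d-2$. Each replacement misses a given set of $j$ directions with conditional probability at least $\tau_0=1-j/(2d-3)$. So $g_j^{(d-1)}$ is at least the left side of~\eqref{eq:step} with $\tau$ replaced by $\tau_0$, and it suffices to show that $\tau\le\tau_0$. By~\eqref{eq:hQ}, this reads
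\[
(2d-3)\Big(p-\frac{j-1}2r\Big)\ge1-p+jr .
\]
The worst case is $j=2d-4$. There the inequality reduces to $\varepsilon(6d-5)\ge4d-2$, which is true for $d\ge4$.

We may assume that $g_1>0$ at every stage, since otherwise all edges are open. Iterating~\eqref{eq:step} and using the monotonicity of $G$, we reach a law in dimension three with $g_j\le g_j^{(3)}$ for $j\le4$. Since $g_5\le g_4$, it satisfies
\[
(g_1,\dots,g_5)\le(0.694,\ 0.443,\ 0.248,\ 0.11,\ 0.11).
\]
One more projection gives a planar law with $g_1<0.499$, $g_2<0.21$ and $g_3<0.12$. Along the linear interpolation from $\bB_{0.501}$ to this law, $h_1$, $h_2$ and $h_3$ all increase. By Lemma~\ref{lem:russo}, the planar law percolates, and hence so does $\bQ_p$.
\end{proof}

\end{document}
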